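\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\CV}{\operatorname{CV}}
\newcommand{\NC}{\mathrm{NC}}

\title{Signatures of polynomials: closed cells and asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A'Campo stratified the monic polynomials of degree $d$ by the isotopy class of $P^{-1}(\R\cup i\R)$ and proved that the strata are contractible. We show that the closure of each stratum is homeomorphic to an explicit convex polyhedral cone. Hence the signatures give a regular CW decomposition of $S^{2d-3}$. We then replace $\R\cup i\R$ by an arbitrary finite plane graph $\Gamma$. Every component of every stratum is aspherical, and all strata are open cells exactly when $\Gamma\cup\{\infty\}$ is connected. The case of a finite set $\Gamma$ answers a question of Calegari in all degrees: the polynomials whose critical values avoid a given finite set form a $K(\pi,1)$.
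\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $X_d\cong\C^{d-1}$ be the space of polynomials $z^d+b_{d-2}z^{d-2}+\dots+b_0$. Translating $z$ identifies the space of all monic polynomials with $X_d\times\C$ and does not change signatures, so we work in $X_d$. Let $\LL(P)\in\operatorname{Sym}^{d-1}\C$ be the multiset of critical values of $P$, and let $\CV(P)$ be its support. For $E\subset\C$ put
\[X_d(E)=\{P\in X_d:\CV(P)\subset E\}.\]
The group $\R_{>0}$ acts by $(t\cdot P)(z)=tP(t^{-1/d}z)$, which multiplies critical values by $t$.

A \emph{graph} is a closed set $\Gamma\subset\C$ partitioned into finitely many vertices and open edges. An edge is an oriented polygonal arc whose ends tend to vertices or to $\infty$. Isolated vertices are allowed. The \emph{faces} are the components of $\C\setminus\Gamma$, and the \emph{cells} are the vertices, edges and faces. The \emph{picture} of $P$ is $P^{-1}(\Gamma)$. Its vertices are the preimages of vertices and the critical points over edges. Its complementary components are called \emph{regions}.

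Two polynomials $P,Q$ have the same \emph{signature} if some homeomorphism $h$ of $\C$
\begin{itemize}
\item extends by the identity to the circle of directions at infinity,
\item maps $P^{-1}(e)$ onto $Q^{-1}(e)$ for each cell $e$, and
\item preserves edge orientations and local degrees on the picture.
\end{itemize}
The equivalence classes are the \emph{strata}. By Alexander's trick, $h$ is isotopic to the identity relative to infinity. Thus for $\Gamma=\R\cup i\R$ these are the strata of A'Campo \cite{A}; see also \cite{Co}. Writing $m_x$ for the local degree at $x$, define
\[\omega(P)=\#\{\text{critical points over edges}\}+2\sum_{P(x)\notin\Gamma}(m_x-1).\]
Since $\sum_x(m_x-1)=d-1$, this number depends only on the signature.

\subsection*{Previous results}

For $\Gamma=\R\cup i\R$, A'Campo's main theorem \cite[Theorem 1.4]{A} says that every stratum is contractible; see also \cite[\S8.3]{AP}. The combinatorics of the signatures is studied in \cite{MSS,Ber,CJ}. On the squarefree polynomials, Combe \cite{Co} describes the incidences between strata and obtains a Goresky--MacPherson stratification and a good cover. These results do not determine the homeomorphism type of a closed stratum.

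Dougherty and McCammond \cite{DM} show that $X_d(E)$ is a closed ball when $E$ is a rectangle, and give it a different cell structure. They identify $X_d(E)$ with the order complex of the noncrossing partition lattice when $E$ is an interval, and with the dual braid complex when $E$ is a circle.

For a finite set $V$, Calegari \cite{C2} asked whether $X_d(\C\setminus V)$ is always a $K(\pi,1)$. This is recorded as a conjecture in \cite{DM}. It is classical for $|V|=1$, where $\pi$ is the braid group. Calegari proved it for $d=3$, also allowing prescribed ramification over $V$ \cite[Theorem 9.16]{C1}.

\subsection*{New results}

Given a polynomial $P$, let $x_1,\dots,x_n$ be its critical points over edges. Write $i\to j$ if an oriented edge of the picture runs from $x_i$ to $x_j$. Let $m_R$ be the degree of $P$ on a region $R$.

\begin{mainthm}\label{A}
Let $\Gamma$ consist of the vertex $0$ and at least two rays from $0$, oriented outwards; for example, $\Gamma=\R\cup i\R$. The closure of each stratum $S$ is $\R_{>0}$-equivariantly homeomorphic to the convex cone
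\[K=\{a\in[0,\infty)^n: a_i\le a_j\text{ if }i\to j\}\times\prod_{R:\,m_R\ge2}\bigl(\R^{2m_R-3}\times[0,\infty)\bigr),\]
and $S$ corresponds to the interior of $K$. Consequently the strata cut the unit sphere $S^{2d-3}\subset X_d$ into a finite regular CW complex, with the discriminant as a subcomplex.
\end{mainthm}

\begin{mainthm}\label{B}
Let $\Gamma$ be any graph.
\begin{enumerate}
\item[(a)] Each stratum is a manifold of dimension $\omega$, and each of its components is aspherical.
\item[(b)] If $\Gamma\cup\{\infty\}$ is connected, each stratum is homeomorphic to $\R^\omega$. Otherwise some stratum is not contractible.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{C}
For every compact graph $G\subset\C$, each component of $X_d(G)$ has a length metric whose universal cover is an injective metric space. For every nonempty connected open set $U\subset\C$, the space $X_d(U)$ is a $K(\pi,1)$.
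\end{mainthm}

Theorem~\ref{C} with $U=\C\setminus V$ answers Calegari's question. Theorem~\ref{B}(a) with $\Gamma=V$ extends the answer to arbitrary prescribed ramification over $V$.

The tools in Section~2 are standard in the theory of the Lyashko--Looijenga map \cite{LZ,Be,DM}; we derive the forms we need. The idea of proving asphericity through injective metrics on flag semilattices is due to Haettel \cite{H}. Goldman and Huang \cite{GH} apply it to hyperplane arrangements.

\section{Monodromy}

Permutations are multiplied from left to right. For $w\in S_d$, let $M(w)\subset\R^d$ be spanned by the vectors $e_i-e_j$ with $i,j$ in the same cycle of $w$. Put $\ell(w)=\dim M(w)$. A product $w=w_1\cdots w_s$ is \emph{reduced} if $\ell(w)=\sum\ell(w_i)$; trivial factors are allowed. Write $u\preceq w$ if $w=u\cdot(u^{-1}w)$ is reduced. Let $c=(1\,2\cdots d)$. We use two standard facts \cite{Bi,Ar}.
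\begin{itemize}
\item[(P1)] If $w=w_1\cdots w_s$ is reduced, then $M(w)=\bigoplus M(w_i)$, and every subword is reduced with product $\preceq w$. In particular each $w_i$ preserves each cycle of $w$ as a set.
\item[(P2)] The poset $\NC=\{u:u\preceq c\}$ is a lattice. In it, $u\preceq w$ if and only if $M(u)\subset M(w)$.
\end{itemize}

Loops in the target plane are based at a sufficiently large $b>0$. The points of $P^{-1}(b)$ are asymptotic to $b^{1/d}e^{2\pi ij/d}$, which labels them. A loop $\gamma$ avoiding $\CV(P)$ has a monodromy $\rho_P(\gamma)\in S_d$, and a large circle has monodromy $c$. A \emph{distinguished system} for disjoint closed discs or points $D_1,\dots,D_s$ consists of lassos $\gamma_i$ closely surrounding the $D_i$, with disjoint simple tails, indexed so that $\gamma_1\cdots\gamma_s$ is the large circle. The following facts are classical \cite[Chapters 1 and 5]{LZ}.
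\begin{itemize}
\item[(M1)] The map $\LL$ is continuous and proper, with finite fibres.
\item[(M2)] For a distinguished system around points $v_1,\dots,v_s$, the map $P\mapsto(\rho_P(\gamma_i))_i$ is a bijection from $X_d(\{v_1,\dots,v_s\})$ to the reduced factorizations $c=w_1\cdots w_s$. The cycles of $w_i$ correspond to the points over $v_i$.
\item[(M3)] For fixed $\gamma$, the permutation $\rho_P(\gamma)$ is locally constant in $P$ where it is defined.
\end{itemize}
They give a convergence criterion: $P_\nu\to P$ if and only if $\LL(P_\nu)\to\LL(P)$ and, for each loop $\gamma$ avoiding $\CV(P)$, eventually $\rho_{P_\nu}(\gamma)=\rho_P(\gamma)$. They also give $X_d(\{v\})=\{z^d+v\}$.

\begin{lemma}\label{finite}
Let $\pi:E\to B$ be a proper continuous map with finite fibres between locally compact metric spaces.
\begin{enumerate}
\item[(a)] Let $W\subset\R^n$ be open and convex, and let $g:W\to E$ be continuous. If $\pi g$ extends continuously to $\overline W$, then so does $g$.
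\item[(b)] If $\alpha_\nu:[0,1]\to E$ are paths and $\pi\alpha_\nu$ converges uniformly, then a subsequence of $\alpha_\nu$ converges uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\in B$ and arbitrarily small disjoint open balls around the points of $\pi^{-1}(y)$. By properness they cover the preimage of a neighbourhood of $y$. Each connected subset of that preimage lies in one ball. For (a), apply this to the images under $g$ of the intersections of $W$ with small Euclidean balls. For (b), it gives equicontinuity, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

A path of multisets is \emph{non-splitting} if it has the form $\sum[v_i(t)]$, where the $v_i$ are continuous and $v_i(s)=v_j(s)$ implies $v_i(t)=v_j(t)$ for all $t\ge s$.

\begin{lemma}\label{lift}
A non-splitting path starting at $\LL(P)$ has a unique lift to $X_d$ starting at $P$. For a continuous family of such paths and initial points, over a metric parameter space, the lifts form a continuous family.
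\end{lemma}

\begin{proof}
Points merge at only finitely many times. On a half-open interval between these times, carry a distinguished system along with the moving points. Then (M2), (M3) and the convergence criterion give a unique continuous lift. It extends to the next merging time by Lemma~\ref{finite}(a). Continuity in families follows from Lemma~\ref{finite}(b) and uniqueness.
\end{proof}

In particular, an isotopy of embeddings carrying $E$ to $E'$ induces a homeomorphism $X_d(E)\cong X_d(E')$. Thus $X_d(F)\cong\R^{2d-2}$ for a simply connected domain $F$. Shrinking a closed disc $D$ to a point shows that $X_d(D)$ is contractible.

\begin{lemma}\label{product}
Let $(\gamma_i)$ be a distinguished system for $D_1,\dots,D_s$, and let $c=w_1\cdots w_s$ be reduced. Then
\[N=\{Q\in X_d(\textstyle\bigcup D_i):\rho_Q(\gamma_i)=w_i\text{ for all }i\}\]
is connected, and is open and closed in $X_d(\bigcup D_i)$. There is a homeomorphism
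\[N\longrightarrow\prod_i\ \prod_{R\text{ a nontrivial cycle of }w_i}X_{|R|}(D_i),\qquad Q\longmapsto(Q_R),\]
with $\LL(Q)=\sum_R\LL(Q_R)$. Over $D_i$, the polynomial $Q_R$ is isomorphic as a branched cover to the component of $Q^{-1}(D_i)$ with sheets $R$.
\end{lemma}

\begin{proof}
The set $N$ is open and closed by (M3), and compact by (M1). Identify each cycle $R$ with $(1\,2\cdots|R|)$ once and for all. Given a finite subset of $\bigcup D_i$, refine $(\gamma_i)$ to a distinguished system for it. By (P1), a reduced factorization of $w_i$ is the same as a reduced factorization of each of its cycles. So (M2) gives the stated bijection. It is characterized by
\begin{equation}\label{restrict}
\rho_{Q_R}(\gamma)=\rho_Q(\gamma)|_R
\end{equation}
for loops $\gamma$ that follow the tail of $\gamma_i$ and otherwise stay inside that lasso.

The number of critical values of $Q_R$ in a small disc is $\ell$ of its monodromy around the disc. Hence \eqref{restrict}, (M3) and the convergence criterion show that the bijection is continuous. By compactness it is a homeomorphism. The product is connected.
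\end{proof}

Take the $D_i$ to be small round discs $D_v$ centred at the critical values of $P$, and take $w_i=\rho_P(\gamma_i)$. We obtain a closed neighbourhood
\begin{equation}\label{chart}
N(P)\cong\prod_{x\text{ critical for }P}X_{m_x}(D_{P(x)}),\qquad Q\longmapsto(Q_x),
\end{equation}
in which $P_x=z^{m_x}+P(x)$. We call it a \emph{chart} at $P$. When a graph is given, we take each $D_v$ so small that it either misses the graph or meets it in $v$ and finitely many radii, with no vertex other than possibly $v$.

\section{The open strata}

Fix an arbitrary graph $\Gamma$.

\begin{lemma}\label{local}
For $Q\in N(P)$ we have $\omega(Q)\ge\omega(P)$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ and $Q$ have the same signature;
\item[(ii)] $\omega(Q)=\omega(P)$;
\item[(iii)] for each critical point $x$ of $P$ over $\Gamma$, we have $Q_x=z^{m_x}+v_x$ with $v_x$ in the same cell as $P(x)$.
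\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(Q)=\sum_x\omega(Q_x)$. If $P(x)\notin\Gamma$, then $\omega(Q_x)=2(m_x-1)$. If $P(x)$ lies on an edge, then $\omega(Q_x)\ge1$, with equality exactly when $Q_x$ has a single critical point and its value lies on that edge. If $P(x)$ is a vertex, then $\omega(Q_x)=0$ exactly when $Q_x=P_x$. This proves the inequality and (ii)$\Leftrightarrow$(iii). We have already noted (i)$\Rightarrow$(ii).

Assume (iii), and enlarge the discs slightly. Outside them, $P$ and $Q$ have the same monodromy. So there is a label-preserving isomorphism $h$ of these coverings, and it is asymptotic to the identity at infinity. Each component of $P^{-1}(D_v)$ or $Q^{-1}(D_v)$ is a disc, and we extend $h$ over these discs. If $D_v$ misses $\Gamma$, any extension will do. On a component of degree one, use $Q^{-1}P$. On the component of a critical point $x$ over $\Gamma$, lift a homeomorphism of $D_v$ that fixes the boundary, preserves the cells, and sends $P(x)$ to $v_x$. The result proves (i).
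\end{proof}

By \eqref{chart} and (iii), each stratum $S$ is a manifold of dimension $\omega$. The lemma also shows that $\omega$ is strictly smaller on $\overline S\setminus S$.

For a multiset $A$ in $\Gamma$, let $Z_A$ be the set of $P$ such that $\LL(P)$ is the sum of $A$ and a multiset in $\C\setminus\Gamma$. \emph{The signature is locally constant on $Z_A$.} Indeed, let $P,Q\in Z_A$ with $Q\in N(P)$. The discs missing $\Gamma$ account for all critical values of $Q$ off $\Gamma$. Hence $Q_x=P_x$ for every $x$ over $\Gamma$, and Lemma~\ref{local} applies.

Polynomials in $S$, together with a numbering $x_1,\dots,x_n$ of their critical points over edges, form a finite covering space of $S$. Let $\widetilde S$ be a component of this cover. By the proof of Lemma~\ref{local}, the edge $e_i$ containing $P(x_i)$, the degree $m_{x_i}$ and the relation $i\to j$ are constant on $\widetilde S$. Identify each oriented edge with a real interval. Then $a(P)=(P(x_i))_i$ lies in the open convex set
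\[O=\{a\in e_1\times\dots\times e_n:a_i<a_j\text{ if }i\to j\}.\]

\begin{proposition}\label{slide}
Given $P\in\widetilde S$ and $a'\in O$, there is a unique path in $\widetilde S$ from $P$ along which $a$ moves linearly to $a'$ and the critical values off $\Gamma$ stay fixed. These paths, called \emph{slides}, give a homeomorphism $\widetilde S\cong O\times Y$, where $Y$ is a component of some $Z_A$.
\end{proposition}

\begin{proof}
In a chart at a point of $S$, the coordinates $v_x$ of such a path are prescribed. The other coordinates $Q_x$ range in finite sets by (M1), so they are constant. This proves local existence and uniqueness.

Suppose the path $P_t$ is defined for $t<t_*\le1$. By Lemma~\ref{finite}(a) it has a limit $P_*\in X_d$. We check Lemma~\ref{local}(iii) for $P_t$ in a small chart at $P_*$, with $t$ close to $t_*$. Let $x$ be a critical point of $P_*$ over $\Gamma$. The critical values off $\Gamma$ are fixed, so all critical values of $(P_t)_x$ lie on $\Gamma$.

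If $P_*(x)$ is a vertex, they all equal that vertex, because the limit $a(t_*)$ lies in $O$. If $P_*(x)$ lies on an edge, they lie in a compact arc $I$ of that edge. Outside $I$, the polynomial $(P_t)_x$ is a cyclic covering, so the preimage of $I$ is connected. If it contained two critical points, it would contain an adjacent pair, corresponding to some $i\to j$. Then $a_i(t_*)=a_j(t_*)=P_*(x)$, contrary to $a(t_*)\in O$. So (iii) holds and $P_*\in S$. The path therefore extends to all of $[0,1]$.

Covering a slide by finitely many charts shows that it depends continuously on $(P,a')$. The reverse of a slide is a slide. Hence sliding to a fixed $a^0\in O$ gives $\widetilde S\cong O\times Y$, where $Y=a^{-1}(a^0)$. In particular $Y$ is connected.

Choose $a^0$ so that its coordinates are distinct points of $\Gamma$. Let $A$ be the part of $\LL(P)$ on $\Gamma$, which is the same for all $P\in Y$. The set $Z_A\cap S$ is open and closed in $Z_A$. On it, the values $a_i^0$ determine a continuous numbering. This identifies $Y$ with an open and closed subset of $Z_A$.
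\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
Suppose $\Gamma\cup\{\infty\}$ is connected. We may assume $\Gamma\ne\emptyset$. The faces are open discs, and every component of a picture is unbounded. A signature equivalence from $P$ to itself fixes the ends of the picture and preserves cyclic orders. It therefore fixes every vertex and edge. So the pictures in $S$ are canonically identified as graphs, and the numbering cover is trivial.

Next we show that $S$ is connected. Let $P,Q\in S$. After a slide, $a(P)=a(Q)$ in the canonical numbering. Using Lemma~\ref{lift}, shrink all critical values in each face $F$ to one point $p_F$. These paths stay in a set $Z_A$, hence in $S$.

Corresponding edges of the two pictures now map homeomorphically onto the same intervals. So the pictures can be identified by a map $h$ with $Qh=P$. Cut the spheres along the pictures. Each region is a cyclic cover of its face $F$, branched at most over $p_F$. On the boundary circles of corresponding regions, $h$ induces an isomorphism of coverings, and this extends over the regions. We obtain a homeomorphism of the sphere with $Qh=P$. It is holomorphic and fixes the ends, so $h(z)=\alpha z+\beta$ with $\alpha>0$. Since $P,Q\in X_d$, it is the identity. Thus $P=Q$ after these moves.

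Hence $S\cong O\times Y$. Shrink each face by an isotopy onto the interior of a closed disc inside it. Lemmas~\ref{lift} and~\ref{product} then identify $Y$ with a product of spaces $X_m(F')$, where each $F'$ is an open disc. These are Euclidean spaces, so $S\cong\R^\omega$.

If $\Gamma\cup\{\infty\}$ is disconnected, some face contains a loop $v(t)$ winding once around a point $p\in\Gamma$. The loop $z^d+v(t)$ lies in a single stratum, whose members have no critical values on $\Gamma$. The map $P\mapsto\prod_{v\in\LL(P)}(v-p)$ from this stratum to $\C^*$ sends the loop to one of winding number $d-1\neq0$. So the stratum is not contractible.
\end{proof}

\section{The closed strata: proof of Theorem~\ref{A}}

Now $\Gamma$ is a union of at least two rays from $0$. Identify each open ray with $(0,\infty)$ by the modulus. Fix a stratum $S\cong O\times Y$.

\paragraph{Step 1: coordinates on $S$.}
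Let $F$ be a face. An \emph{$F$-loop} reaches $F$ counterclockwise along a large circle, and then stays in $F$ until it returns along the same arc. Let $w_F$ be the monodromy of an $F$-loop surrounding all critical values in $F$. Slides do not change the monodromy of any $F$-loop, and $w_F$ is constant on $Y$. So $w_F$ is constant on $S$.

The cycles $R$ of $w_F$ correspond to the regions over $F$, and we write $F_R=F$. For a nontrivial cycle, formula \eqref{restrict} for $F$-loops defines $P_R\in X_{m_R}(F_R)$. Apply Lemma~\ref{product} to the points of $A$ and to increasing closed discs exhausting the faces. It shows that $P\mapsto(P_R)$ is a homeomorphism $Y\to\prod_RX_{m_R}(F_R)$. Since slides preserve the $P_R$, we get an equivariant homeomorphism
\[\Phi:S\longrightarrow\Pi^\circ:=O\times\prod_RX_{m_R}(F_R),\qquad P\longmapsto(a(P),(P_R)).\]
Put $\Pi=\overline O\times\prod_RX_{m_R}(\overline{F_R})$, where $\overline O$ is the closure of $O$ in $\R^n$.

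\paragraph{Step 2: $\Pi$ is the cone $K$.}
An angular isotopy of $\C$ carries the sector $\overline F$ to the closed upper half-plane $\overline H$. It commutes with dilations, so it induces an equivariant homeomorphism $X_m(\overline F)\cong X_m(\overline H)$.

Put $\mu(Q)=\min\operatorname{Im}\CV(Q)$. Adding a constant to $Q$ translates its critical values. Hence
\[(b_1,\dots,b_{m-2},\operatorname{Re}b_0,\mu)\]
is a homeomorphism $X_m\to\R^{2m-2}$. It takes $X_m(\overline H)$ to $\{\mu\ge0\}$ and $X_m(H)$ to $\{\mu>0\}$. The action of $t$ multiplies each real coordinate by a positive power of $t$. After replacing the coordinates by suitable signed powers, the action is scalar multiplication. Thus $(\Pi,\Pi^\circ)\cong(K,\operatorname{int}K)$ equivariantly.

\paragraph{Step 3: extending $\Phi^{-1}$.}
The multiset $\LL(\Phi^{-1}(a,(Q_R)))$ consists of a fixed multiple of $[0]$, the points $a_i$ on their rays with multiplicities $m_{x_i}-1$, and the multisets $\LL(Q_R)$. This description defines a proper continuous map on all of $\Pi$. By Lemma~\ref{finite}(a), $\Phi^{-1}$ extends to a continuous map $\Psi:\Pi\to X_d$. It is equivariant and proper, so its image is $\overline S$.

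To see that $\Psi$ is a homeomorphism onto $\overline S$, it remains to prove injectivity. Let $\xi=(a,(Q_R))\in\Pi$ and $P=\Psi(\xi)$. Choose $P_\nu\in S$ with $\Phi(P_\nu)\to\xi$, so that $P_\nu\to P$. We recover $\xi$ from $P$ and data depending only on $S$.

\paragraph{Step 4: recovering $a_i$.}
Let $r=[0,\infty)\zeta$, with $|\zeta|=1$, be the closed ray under $x_i$. At every vertex of the picture over the open ray, match incoming with outgoing edges. Make this choice once for $S$. It decomposes $P_\nu^{-1}(r)$ into $d$ paths $\alpha_j^\nu:[0,\infty)\to\C$, indexed by their ends at infinity. For each $t$, the points $\alpha_j^\nu(t)$ list the roots of $P_\nu-t\zeta$ with multiplicity. Fix two indices $j\ne l$ whose paths pass through $x_i$. They depend only on $S$ and our choices.

Apply Lemma~\ref{finite}(b) to the map $(Q,z)\mapsto(Q,Q(z))$. Along a subsequence, the paths converge locally uniformly to paths $\alpha_1,\dots,\alpha_d$. These have the same end labels and list the roots of $P-t\zeta$ with multiplicity. Moreover $\alpha_j(a_i)=\alpha_l(a_i)$.

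The paths $\alpha_j$ and $\alpha_l$ can meet only at equal parameters, and only over critical values. The picture of $P$ is a forest, since a cycle would enclose a bounded region mapping onto an unbounded face. So the two paths meet exactly once. Their parts with $t\ge a_i$ form the unique arc of this forest joining the ends $j$ and $l$. Thus $a_i$ is the minimum of $|P|$ on that arc, and is determined by $P$.

\paragraph{Step 5: recovering $Q_R$.}
Let $F=F_R$, and let $v_1,\dots,v_s$ be the critical values of $P$ in $\overline F$. They include those of $Q_R$. Choose small round discs $D_i$ about them. Choose a distinguished system $(\gamma_i)$ for these discs whose tails reach $F$ as $F$-loops do and then stay in $F$. Put
\[w_i=\rho_P(\gamma_i),\qquad u_i=\rho_{Q_R}(\gamma_i),\]
and regard $u_i$ as an element of $S_d$ supported on $R$.

For large $\nu$, the monodromies of $P_\nu$ and $(P_\nu)_R$ along $\gamma_i$ are $w_i$ and $u_i$. The polynomial $(P_\nu)_R$ has no critical values outside $F$. So $u_i$ is also its monodromy along an $F$-loop that has the same tail and runs inside $D_i\cap F$. By \eqref{restrict}, $u_i$ is the restriction to $R$ of a monodromy of $P_\nu$ inside $D_i$. Such monodromies preserve every cycle of $w_i$, by (P1). Hence $M(u_i)\subset M(w_i)$.

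The $\gamma_i$ extend to a distinguished system for $\CV(P)$, so the subspaces $M(w_i)$ are independent. Also $\bigoplus_iM(u_i)=M(c_R)$, where $c_R$ is the cycle $R$ viewed as a permutation. It follows that
\[M(u_i)=M(w_i)\cap M(c_R).\]
By (P2) this determines $u_i$, and by (M2) the $u_i$ determine $Q_R$. So $\Psi$ is injective, and $\overline S\cong K$.

\paragraph{Step 6: the CW structure.}
After sliding and shrinking faces, each stratum contains a polynomial whose critical values lie in one fixed finite set. So there are finitely many strata.

Each $\R_{>0}$-orbit other than $\{z^d\}$ meets the unit sphere once. If $S\ne\{z^d\}$, then $K$ is a closed convex cone in $\R^\omega$ with nonempty interior, and $K\ne\R^\omega$. Therefore $(K\setminus0)/\R_{>0}$ is a closed $(\omega-1)$-ball. Its interior corresponds to $S\cap S^{2d-3}$. By Lemma~\ref{local}, its boundary lies in cells of smaller dimension. These cells thus form a regular CW complex. The discriminant is a closed union of cells, hence a subcomplex. \qed

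\medskip
The standard properties of regular CW complexes \cite{LW} now apply. The poset of signatures other than that of $z^d$, ordered by closure, has order complex homeomorphic to $S^{2d-3}$. The order complex of the squarefree signatures is a deformation retract of the discriminant complement, and so classifies the braid group. By Lefschetz duality, the cohomology of the braid group is computed by the cellular chain complex of the sphere relative to the discriminant. This complex has one generator for each squarefree signature, and incidence number $\pm1$ for each covering relation.

\section{Asphericity}

A metric space is \emph{injective}, or hyperconvex, if any family of closed balls $B(y_i,r_i)$ with $\operatorname{dist}(y_i,y_j)\le r_i+r_j$ has a common point. Injective spaces are geodesic and contractible. Their closed balls are injective, and so are their finite products with the maximum metric. We use the following theorem of Miesch \cite[Theorem 1.2]{M}.

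\begin{quote}
\emph{A complete, locally compact, simply connected, locally injective length space of locally finite combinatorial dimension is injective.}
\end{quote}

Here locally injective means that each point is the centre of an injective closed ball of positive radius. The combinatorial dimension is the supremum of the dimensions of the injective hulls of finite subsets. In an injective space these hulls embed isometrically. So an injective space of finite topological dimension has finite combinatorial dimension.

\subsection{A flag semilattice}

Fix a degree $m\geq 2$, with its lattice $\NC\subset S_m$, and an integer $k\ge0$. Let
\[L=\{(u_1,\dots,u_k)\in\NC^k:u_1\cdots u_k\text{ is reduced and }\preceq c\},\]
with the componentwise order $\le$. Up to duality, this is the poset of $k$-divisible noncrossing partitions \cite{Ar}. Joins are taken in the lattice $\NC^k$. Write $u\sim u'$ if $u\vee u'\in L$.

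\begin{lemma}\label{flag}
The set $L$ is downward closed in $\NC^k$. If a family in $L$ satisfies $u\sim u'$ for every pair, then its join lies in $L$.
\end{lemma}

\begin{proof}
For $u,w\in\NC$, write $u\lhd w$ if $uw$ is reduced and $\preceq c$. This is equivalent to $w\preceq u^{-1}c$, and also to $u\preceq cw^{-1}$. So, in either argument, $\lhd$ is preserved by passing to smaller elements and by taking joins. Both assertions follow once we show
\[(u_1,\dots,u_k)\in L\iff u_i\lhd u_j\text{ for all }i<j.\]
The forward implication is (P1). For the converse, by induction $u_2\cdots u_k$ is reduced and lies in $\NC$. By (P1) and (P2) it equals $u_2\vee\dots\vee u_k$. Hence $u_1\lhd u_2\cdots u_k$.
\end{proof}

Fix $\varepsilon>0$. Let $\mathcal F$ be the set of non-increasing, right-continuous step functions $f:[0,\infty)\to L$ that equal $(1,\dots,1)$ on $[\varepsilon,\infty)$. Define $d_\infty(f,g)$ to be the least $r\ge0$ such that
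\begin{align}
&f(t+r)\le g(t)\ \text{ and }\ g(t+r)\le f(t)&&\text{for all }t\ge0,\label{one}\\
&f(s)\sim g(t)&&\text{for all }s,t\ge0\text{ with }s+t\ge r.\label{two}
\end{align}
The value $r=2\varepsilon$ is admissible, and a least value exists by right-continuity.

The next lemma is a form of Haettel's theorem on orthoscheme complexes of flag semilattices \cite{H}. The formula for $d_\infty$ allows a short direct proof.

\begin{lemma}\label{injective}
$(\mathcal F,d_\infty)$ is an injective metric space.
\end{lemma}

\begin{proof}
The function $d_\infty$ is symmetric, and it vanishes exactly when $f=g$. Let $d_\infty(f,g)=r$ and $d_\infty(g,h)=r'$. Condition \eqref{one} for $f,h$ and $r+r'$ is immediate. If $s+t\ge r+r'$, then $s\ge r$ or $t\ge r'$. In the first case $f(s)\le g(s-r)\sim h(t)$, so $f(s)\sim h(t)$. The second case is symmetric. This proves the triangle inequality.

Now suppose $d_\infty(f^i,f^j)\le r_i+r_j$ for all $i,j$. Put
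\[g(t)=\bigvee_i f^i(t+r_i).\]
This lies in $L$ by \eqref{two} and Lemma~\ref{flag}. Each join is attained by a finite subfamily, so $g$ is right-continuous and $g\in\mathcal F$.

Fix $j$. By definition, $f^j(t+r_j)\le g(t)$. Since $f^i(t+r_i+r_j)\le f^j(t)$ for all $i$, we also have $g(t+r_j)\le f^j(t)$. If $s+t\ge r_j$, then $f^i(s+r_i)\sim f^j(t)$ for all $i$, so $g(s)\sim f^j(t)$ by Lemma~\ref{flag}. Thus $d_\infty(g,f^j)\le r_j$.
\end{proof}

\subsection{Critical values in a star}

Let $T$ be a star consisting of a centre and $k$ straight arms of length $\varepsilon$, with its path metric. The \emph{height} of a point is its distance from the centre.

Cut the plane along $T$ and along an arc from the centre to the base point. The boundary of the cut runs along both sides of each arm. Draw tails alongside the cut, approaching each arm from the side on which the resulting lassos are ordered from tip to centre. Number the arms so that the full order is arm $1$, \dots, arm $k$, and then the centre. This gives compatible distinguished systems for all finite subsets of $T$. By (M2), a point of $X_m(T)$ is a finitely supported labelling $T\to S_m$ whose ordered product is reduced and equal to $c$.

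For $P\in X_m(T)$, let $f_j(t)$ be the ordered product of the labels on arm $j$ at heights greater than $t$. Then $f=(f_1,\dots,f_k)\in\mathcal F$ by (P1). Conversely, any $f\in\mathcal F$ comes from exactly one such labelling. The label at height $t>0$ on arm $j$ is $f_j(t)^{-1}f_j(t^-)$, and the label at the centre is $(f_1(0)\cdots f_k(0))^{-1}c$. We thus identify $X_m(T)$ with $\mathcal F$ as a set.

Under this identification, the jumps of $f_j$ are the critical values on arm $j$ away from the centre. At any other height $t>0$, the element $f_j(t)$ is the monodromy of a fixed loop around the part of arm $j$ beyond $t$.

Let $\delta(P,Q)$ be the Hausdorff distance between $\CV(P)$ and $\CV(Q)$. This is a continuous pseudometric. For fixed $P$ and all $Q$ sufficiently near $P$,
\begin{equation}\label{hausdorff}
\delta(P,Q)=\max_{y\in\CV(Q)}\operatorname{dist}(y,\CV(P)),
\end{equation}
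because each point of $\CV(P)$ is then the nearest one to some point of $\CV(Q)$.

\begin{lemma}\label{radial}
Each $P\in X_m(T)$ has a neighbourhood, in the usual topology, on which $d_\infty(P,\cdot)=\delta(P,\cdot)$. Consequently $d_\infty$ induces the usual topology.
\end{lemma}

\begin{proof}
Let $0=\tau_0<\dots<\tau_p$ consist of $0$ and the heights of the critical values of $P$, and put $\tau_{p+1}=\infty$. Choose $\eta>0$ with $\tau_{i+1}-\tau_i>2\eta$ for all $i$. Let $f,g$ correspond to $P,Q$. Take $Q$ so near $P$ that \eqref{hausdorff} holds, that $r:=\delta(P,Q)<\eta$, and that $g(\tau_i+\eta)=f(\tau_i+\eta)$ for all $i$. The last condition is possible by (M3). All jumps of $g$ are within $r$ of the $\tau_i$, so
\[g=f(\tau_i)\quad\text{on }[\tau_i+r,\tau_{i+1}-r).\]
If $t\in[\tau_i,\tau_{i+1})$, then $g(t+r)\le g(\tau_i+r)=f(t)$. If $t+r\in[\tau_i,\tau_{i+1})$, then $t<\tau_{i+1}-r$, so $g(t)\ge f(\tau_i)=f(t+r)$. This is \eqref{one}. Since $f(0)=g(r)\le g(0)$, all values of $f$ and $g$ lie below $g(0)$. This gives \eqref{two}. Therefore $r':=d_\infty(P,Q)\le r$.

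For the reverse inequality, let $y\in\CV(Q)$ have height $t$. Suppose first that $t>r'$, and that $y$ lies on arm $j$. If $f_j$ had no jump in $[t-r',t+r']$, then \eqref{one} would give
\[g_j(t^-)\preceq f_j((t-r')^-)=f_j(t+r')\preceq g_j(t).\]
This is impossible, since $g_j$ jumps at $t$. So $y$ is within $r'$ of $\CV(P)$. Now suppose $t\le r'$. The critical value of $P$ nearest to $y$ has height less than $2\eta$, so it is the centre. Again $y$ is within $r'$ of $\CV(P)$. By \eqref{hausdorff}, $r\le r'$.

The bijection from the compact space $X_m(T)$ to $(\mathcal F,d_\infty)$ is therefore continuous, and hence a homeomorphism.
\end{proof}

\subsection{Critical values in a compact graph}

We prove the first assertion of Theorem~\ref{C}. Give $G$ its path metric truncated at $1$, and define $\delta$ on $X_d(G)$ as above. Let $W$ be a component of the compact space $X_d(G)$. Define $d_W(P,Q)$ to be the infimum of the $\delta$-lengths of paths in $W$ from $P$ to $Q$.

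Fix $P\in W$. Take a chart at $P$ whose discs have a common radius $\varepsilon$, so small that the stars $T_v=G\cap D_v$ embed isometrically in $G$. Then
\[N:=N(P)\cap X_d(G)\cong\prod_xX_{m_x}(T_{P(x)}).\]
Let $d_N$ be the maximum of the metrics $d_\infty$ on the factors. By Lemmas~\ref{injective} and~\ref{radial}, it is an injective metric inducing the usual topology. For each $Q\in N$ and all $Q'\in N$ sufficiently near $Q$, formula \eqref{hausdorff} and Lemma~\ref{radial} give
\begin{equation}\label{agree}
\delta(Q,Q')=\max_x\delta(Q_x,Q'_x)=d_N(Q,Q').
\end{equation}

It follows that every path $\alpha$ in $N$ has the same length for $\delta$ and for $d_N$. Indeed, each parameter $t$ has an open interval around it on which \eqref{agree} holds with $Q=\alpha(t)$. By compactness (Cousin's lemma), every partition has a refinement in which, of any two consecutive points, one lies in the interval of the other. The two length sums agree on such a refinement.

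The distance $d_N(P,Q)$ is the largest height of a critical value of $Q$. So a path from $\{d_N(P,\cdot)<\varepsilon\}$ can leave $N$ only after reaching $\{d_N(P,\cdot)=\varepsilon\}$. Let $B$ be the closed $d_N$-ball of radius $\varepsilon/4$ about $P$. A path from $B$ that leaves $N$ has length at least $3\varepsilon/4$. Any two points of $B$ are joined in $N$ by a $d_N$-geodesic of length at most $\varepsilon/2$. Hence $d_W=d_N$ on $B$, and $B$ is also the closed $d_W$-ball of radius $\varepsilon/4$ about $P$.

Thus $d_W$ is a locally injective length metric inducing the usual topology. It is finite because $W$ is connected. Each ball $B$ is a compact subset of $\C^{d-1}$, so it has finite combinatorial dimension. Since $W$ is compact, its universal cover is a complete, locally compact length space with the same local properties. By Miesch's theorem the universal cover is injective. In particular, $W$ is aspherical.

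\subsection{Completion of Theorems~\ref{B} and~\ref{C}}

Let $U\subset\C$ be open, and let $A$ be a multiset with support $V$ disjoint from $U$. Let $Z$ be the space of $P\in X_d$ such that $\LL(P)$ is the sum of $A$ and a multiset in $U$. We claim that every map $\varphi:S^q\to Z$ with $q\ge2$ is null-homotopic.

The critical values in $U$ of the polynomials in $\varphi(S^q)$ form a compact set. It lies in a compact polygonal subsurface $\Sigma\subset U$. Choose a spine $G$ of $\Sigma$, so that $G$ is a compact graph and $\Sigma$ is the mapping cylinder of a map $\partial\Sigma\to G$. The retraction along the cylinder lines is injective before its final time. It therefore moves multisets along non-splitting paths.

Keeping $A$ fixed, Lemma~\ref{lift} homotopes $\varphi$ within $Z$ into $Z\cap X_d(G\cup V)$. This set is open and closed in $X_d(G\cup V)$, because $G$ and $V$ are disjoint compact sets. Its components are aspherical by the previous subsection, which proves the claim.

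Take $U=\C\setminus\Gamma$. Then the space $Y$ in Proposition~\ref{slide} is aspherical. Each component of a stratum is covered by a space $O\times Y$ with $O$ convex, so it is aspherical too. Together with Lemma~\ref{local}, this proves Theorem~\ref{B}(a).

Finally, take $A$ empty and $U$ connected. The critical values of any $P\in X_d(U)$ lie in a closed topological disc in $U$. By Lemma~\ref{lift}, $P$ can be joined in $X_d(U)$ to the connected set $\{z^d+v:v\in U\}$. So $X_d(U)$ is connected, and by the claim it is a $K(\pi,1)$. This proves Theorem~\ref{C}. \qed

\end{document}
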